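# Semiclassical gravity violates the weak mixture equivalence principle statistically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedida and Kent showed that semiclassical gravity violates the weak mixture equivalence principle in a single shot, and asked whether it must also do so statistically. We prove that it does in the Schrödinger–Newton regime. For any many-body system, the mean moments of inertia of a proper mixture and of the corresponding improper mixture differ by $-Wt^2+o(t^2)$, where $W$ is the energy of the run-to-run fluctuations of the gravitational field. The two mixtures have the same Born statistics throughout an experiment exactly when all members of the ensemble generate the same field throughout it. For a single particle, one astigmatic lens exposes every nontrivial ensemble of finite energy and width, whereas axially symmetric experiments do not. Three lenses and one heterodyne measurement distinguish any two countable mixtures of localised states with a success probability arbitrarily close to the classical optimum.

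## I. Introduction

Møller–Rosenfeld semiclassical gravity sources a classical spacetime with $\langle\hat T_{\mu\nu}\rangle$. For $N$ nonrelativistic particles it gives the Schrödinger–Newton equation [2,3],

$$
i\partial_t\Psi=\Big(T+V(t,X)+\sum_a m_a\Phi(x_a)\Big)\Psi,\qquad
\Phi(x)=-G\int\frac{\varrho(y)}{|x-y|}\,dy. \tag{1}
$$

Here $\hbar=1$, $X=(x_1,\dots,x_N)$, $T$ is the kinetic energy, $V$ contains the nongravitational forces, and $\varrho(x)=\langle\sum_a m_a\delta(x-x_a)\rangle$ is the mass density.

Since (1) is nonlinear, a statistical ensemble (a *proper* mixture) can behave differently from an entangled subsystem with the same density matrix (an *improper* mixture). Fedida and Kent [1] formulated the gravitational weak mixture equivalence principle (GWMEP), which asks only that the two be gravitationally indistinguishable for *some* ensemble of distinguishable states. They refuted it with a single reading of the classical field. They also argued that position statistics differ for generic states in an interferometer, and left open whether a statistical violation always occurs. The violation has since been extended to a relativistically causal theory [4] and discussed for torsion balances [5]. To our knowledge the statistical question has remained open.

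That nonlinear dynamics can separate mixtures with equal density matrices, and can even make the state space classical, goes back to Mielnik [6] and Haag and Bannier [7]; see also [8]. Particular mixtures have been compared under (1) in [3,9]. Stronger discrimination has been obtained by measuring the field with a separate probe [10], or by combining the nonlinearity with quantum gates [11].

We answer the question for every ensemble, identify exactly the experiments in which no violation occurs, and show that simple optics makes the violation maximal. We use only the Born statistics of one final measurement on matter. No collapse rule is therefore needed, and we do not count nonlinear functions of a classical field reading as statistical evidence. All results concern Eq. (1), not the relativistic theory.

A state is a unit vector $\Psi\in L^2(\mathbb R^{3N};\mathbb C^d\otimes\mathcal K)$. The factor $\mathbb C^d$ holds internal variables, and $\mathcal K$ is an ancilla that neither gravitates nor is acted on. We fix a unit of length and work in the space $\Sigma$ with norm

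$$
\|\Psi\|_\Sigma^2=\|\Psi\|^2+\|\nabla\Psi\|^2+\|X\Psi\|^2 .
$$

Purifications of a reduced state $\rho$ differ by a partial isometry of the ancilla, so the evolution of $\rho$ does not depend on the purification.

An *experiment* consists of finitely many stages of evolution under (1). In each stage $V$ is a Hermitian matrix function, with $V$, $\nabla V$ and $\partial_tV$ bounded and continuous. Before each stage we may apply a *thin lens*, that is, multiply by $e^{iq(X)}$ with $q$ a real quadratic form.

A *preparation* $\mu=\{(p_i,\rho_i)\}$ is a countable list of distinct reduced states, with probabilities $p_i>0$ and purifications satisfying $\sum_ip_i\|\Psi_i\|_\Sigma^2<\infty$. It is *nontrivial* if it has at least two members. Members may be mixed, so the mixtures of mixtures of [1] are included. Each member evolves separately under (1). The *improper counterpart* of $\mu$ is the single solution with initial value

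$$
\Psi_*(0)=\sum_i\sqrt{p_i}\,\Psi_i(0)\otimes|i\rangle .
$$

For any quantity $Q$ we write

$$
\Delta Q(t)=\sum_ip_i\,Q[\Psi_i(t)]-Q[\Psi_*(t)] .
$$

The principle at issue is the following.

> **Statistical GWMEP:** Some preparation with at least two experimentally distinguishable members has the same Born statistics as its improper counterpart in every experiment.

We need the moment of inertia $I=\sum_am_a\langle|x_a|^2\rangle$ and the self-energy

$$
D(\varrho)=\frac G2\iint\frac{\varrho(x)\varrho(y)}{|x-y|}\,dx\,dy=\frac1{8\pi G}\int|\nabla\Phi|^2\,dx . \tag{2}
$$

The last expression shows that $D$ is a positive definite quadratic form, also on signed densities. Our starting point is the standard virial identity [12], derived for the present setting in Appendix A.

**Lemma 1.** *In every experiment, Eq. (1) has a unique solution in $\Sigma$, with $\|\Psi(t)\|_\Sigma\le C\|\Psi(0)\|_\Sigma$ and $C$ independent of the state. Within each stage, $I$ is twice continuously differentiable, and the energy $E=\langle T\rangle+\langle V\rangle-D(\varrho)$ satisfies*

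$$
\dot E=\langle\partial_tV\rangle, \tag{3}
$$

$$
\ddot I=4\langle T\rangle-2D-2\langle X\cdot\nabla V\rangle
=4E+2D-\langle4V+2X\cdot\nabla V\rangle . \tag{4}
$$

All these quantities are $O(\|\Psi(0)\|_\Sigma^2)$. Their ensemble averages thus converge uniformly and can be differentiated term by term.

## II. Statistical violations of the GWMEP

### A. The moment of inertia detects proper mixing

Put $\bar\varrho=\sum_ip_i\varrho_i$ and $\bar\Phi=\sum_ip_i\Phi_i$, and define

$$
W(t)=\sum_ip_iD(\varrho_i)-D(\bar\varrho)
=\frac1{8\pi G}\int\sum_ip_i\,|\nabla\Phi_i-\nabla\bar\Phi|^2\,dx . \tag{5}
$$

This is proportional to the run-to-run variance of a Cavendish reading, integrated over space. It is nonnegative, and it vanishes exactly when all members have the same mass density.

**Theorem 1.** *For every preparation and every experiment,*

$$
\Delta I(t)=-W(0)\,t^2+o(t^2)\qquad(t\to0^+). \tag{6}
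$$

*Proof.* Initially the two mixtures have the same density matrix, and an initial lens preserves this. Every quantity linear in the density matrix therefore agrees. This includes $I$, $\dot I$, $\langle T\rangle$, $\langle X\cdot\nabla V\rangle$ and $\varrho$. In particular $\varrho_*(0)=\bar\varrho(0)$, so $\Delta D(0)=W(0)$. Equation (4) gives $\Delta\ddot I(0)=-2W(0)$, and Taylor's theorem gives (6). ∎

One fixed observable thus detects every ensemble whose mass densities differ. The proper mixture always has the smaller mean moment of inertia at short times, and the coefficient does not depend on the nongravitational forces.

For two members, $W=p_1p_2D(\varrho_1-\varrho_2)$, which is proportional to the Diósi–Penrose energy [13]. For example, take a particle of mass $m$ in one of two Gaussian packets, with position variance $s^2$ per axis and centres a distance $\ell$ apart. Then

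$$
\Delta\langle|x|^2\rangle=-p_1p_2\,Gm\left[\frac1{\sqrt\pi\,s}-\frac{\operatorname{erf}(\ell/2s)}{\ell}\right]t^2+o(t^2).
$$

### B. One-shot violations imply statistical violations

The members of an ensemble may start with equal mass densities and separate only later. The next result covers this case.

**Theorem 2.** *Fix a preparation and an experiment of duration $t_1$. The following are equivalent.*

1. *At every $t\in[0,t_1]$, all members have the same mass density.*
2. *At every $t\in[0,t_1]$, $\sum_ip_i\rho_i(t)=\rho_*(t)$.*
3. *At every $t\in[0,t_1]$, $\Delta\langle O(X)\rangle=0$ for every bounded Hermitian matrix function $O$ of the positions.*

*If $V$ is scalar, scalar functions $O$ suffice in (3).*

*Proof.* Suppose statement 1 holds. All members then solve one linear equation, with a common potential $\Phi$. The vector $\sum_i\sqrt{p_i}\,\Psi_i(t)\otimes|i\rangle$ solves that equation too, and it generates the same $\Phi$. By uniqueness it equals $\Psi_*(t)$, which proves statement 2. Statement 2 clearly implies statement 3.

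Now suppose statement 3 holds, and consider the first stage. By dominated convergence, $I$, $\langle V\rangle$, $\langle\partial_tV\rangle$ and $\langle X\cdot\nabla V\rangle$ all have zero difference. Also $\varrho_*(t)=\bar\varrho(t)$, so $\Delta D(t)=W(t)$. By Eq. (3), $\Delta E$ keeps its initial value $-W(0)$. Equation (4) becomes

$$
0=\Delta\ddot I(t)=-4W(0)+2W(t).
$$

Setting $t=0$ gives $W(0)=0$, and hence $W(t)=0$ throughout the stage. So statement 1 holds on this stage. By the first paragraph, $\Psi_*$ is still the improper counterpart of the evolved members when the stage ends. A lens preserves this relation, and we repeat the argument on each later stage. ∎

Statement 1 says that no reading of the classical field can distinguish the runs. Whenever such a reading could distinguish them at some time, the Born statistics of the same experiment must differ at some time.

Following [1], call two members *experimentally distinguishable* if an apparatus, starting in a fixed state, can turn them into different mass distributions. We count the apparatus as part of the system.

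**Corollary 1.** *The statistical GWMEP is false. Every preparation with two experimentally distinguishable members has different Born statistics from its improper counterpart.*

*Proof.* In the distinguishing experiment, statement 1 of Theorem 2 fails. Hence statement 3 fails. ∎

Gravity acts throughout this argument, including while the apparatus operates. If the apparatus is instead idealised as an instantaneous unitary bounded on $\Sigma$, Theorem 1 applies immediately after it.

### C. One lens suffices for every ensemble

For a single spinless particle we can specify both the apparatus and the observable. Set $m=1$ and let $g>0$ be the coupling, equal to $Gm^3/\hbar^2$ in ordinary units. Free flight is governed by

$$
i\partial_t\Psi=-\tfrac12\nabla^2\Psi-g\,\phi[n]\Psi,\qquad n=|\Psi|^2,\qquad\phi[n]=|x|^{-1}*n . \tag{7}
$$

Write $(S_Rv)(x)=R^{-3/2}v(x/R)$ for dilation. For a real symmetric $3\times3$ matrix $B$, let $v^B$ be the unitary Fourier transform of $e^{ix\cdot Bx/2}\Psi(0)$. Then $v^B\in\Sigma$, and $n^B=|v^B|^2$ is the probability density of the observable $p+Bx$.

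The next lemma, proved in Appendix B, shows that a strong lens displays this density before gravity can distort it.

**Lemma 2.** *Apply the lens $\exp(ix\cdot Bx/2-i|x|^2/2f)$, with $0<f\le1/3$, and evolve under (7) for time $f$. Then, up to a constant phase,*

$$
\big\|\Psi(f)-e^{i|x|^2/2f}S_fv^B\big\|\le C f\log(1/f)\,\|\Psi(0)\|_\Sigma ,
$$

*where $C$ depends only on $g$ and $B$.*

Call a state *localised* if $e^{c|x|}\Psi\in L^2$ for some $c>0$. The following is a version of phase-space tomography with lenses [14].

**Lemma 3.** *Let $\rho_1\ne\rho_2$. Then $n_1^B\ne n_2^B$ for some $B$. If both states are localised, this holds for almost every $B$, and both densities are real analytic.*

*Proof.* The characteristic function

$$
\chi(a,b)=\operatorname{Tr}\rho\,e^{i(a\cdot x+b\cdot p)}=\int e^{ia\cdot x}\big\langle\Psi(x-b/2),\Psi(x+b/2)\big\rangle_{\mathcal K}\,dx
$$

is continuous and determines $\rho$. So $\chi_1(a,b)\ne\chi_2(a,b)$ at some point with $b\ne0$. The Fourier transform of $n^B$ at $b$ is $\chi(Bb,b)$, and some symmetric $B$ satisfies $Bb=a$. This proves the first claim.

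For localised states, $\chi(a,b)$ is real analytic in $a$. Thus $B\mapsto(\chi_1-\chi_2)(Bb,b)$ is analytic and not identically zero, so its zero set has measure zero. Exponential decay also makes $v^B$, and hence $n^B$, real analytic. ∎

**Theorem 3.** *For every nontrivial single-particle preparation there is a $B$ with the following property. For all sufficiently small $f$, the lens of Lemma 2 followed by free flight gives*

$$
\Delta\langle|x|^2\rangle(t)\ne0\quad\text{for some }t\in(0,f].
$$

*Proof.* Choose $B$ to separate two members. Since $n_*^B=\sum_ip_in_i^B$, positive definiteness of $D$ gives

$$
W^B:=\sum_ip_iD(n_i^B)-D(n_*^B)>0 .
$$

Hardy's inequality gives $\|\phi[|\psi|^2]\|_\infty\le2\|\nabla\psi\|$ for unit vectors $\psi$. Consequently $D(|\psi|^2)\le g\|\nabla\psi\|$, and for two unit vectors

$$
\big|D(|\psi|^2)-D(|\psi'|^2)\big|\le g\,\big\||\psi|^2-|\psi'|^2\big\|_1\big(\|\nabla\psi\|+\|\nabla\psi'\|\big). \tag{8}
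$$

Energy conservation and the bound on $D$ give $\|\nabla\Psi(f)\|\le\|\nabla\Psi(0^+)\|+2g$, where $0^+$ denotes the moment after the lens. So both $\Psi(f)$ and $S_fv^B$ have gradient norm $O(\|\Psi(0)\|_\Sigma/f)$. By Lemma 2, their densities differ in $L^1$ by $O(f\log(1/f)\|\Psi(0)\|_\Sigma)$. Equation (8) and the scaling of $D$ yield

$$
D(n(f))=\frac{D(n^B)}f+O\big(\log(1/f)\,\|\Psi(0)\|_\Sigma^2\big).
$$

This holds uniformly for the members and for $\Psi_*$. Averaging gives $\Delta D(f)=W^B/f+O(\log(1/f))$.

The lens changes the mean energy of the two mixtures equally, so $\Delta E=-W(0)$. By Eq. (4),

$$
\Delta\ddot I(f)=\frac{2W^B}f+O(\log(1/f)),
$$

which is positive for small $f$. Hence $\Delta I$ cannot vanish identically on $[0,f]$. ∎

### D. Axially symmetric experiments do not suffice

Theorem 3 becomes false if the lens is omitted or required to be round. The obstruction is a pair of solutions with equal modulus, a phenomenon familiar from phase retrieval [15].

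**Proposition 1.** *Let $\psi_\pm\propto(x^1\pm ix^2)e^{-|x|^2}$. Suppose all potentials and lenses in an experiment are invariant under rotations about the $x^3$ axis. Then every proper mixture of $\psi_+$ and $\psi_-$ has the same density matrix as its improper counterpart at all times.*

*Proof.* The evolution commutes with constant phases, with these rotations, and with the reflection $x^2\mapsto-x^2$. A rotation changes $\psi_+(0)$ only by a phase, so $|\psi_+(t)|^2$ is axially symmetric by uniqueness. Likewise $\psi_-(t)$ is the mirror image of $\psi_+(t)$. Their densities are therefore equal, and Theorem 2 applies. ∎

### E. Three lenses make the violation maximal

We now compare two arbitrary preparations, regarded as probability distributions $\mu,\nu$ on reduced states. Their total variation distance is

$$
d_{\rm TV}(\mu,\nu)=\tfrac12\sum_\rho|\mu(\rho)-\nu(\rho)| .
$$

With equal priors, an observer who was simply told the state would identify the preparation with probability $\frac12(1+d_{\rm TV})$.

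To approach this value we make the particle serve as its own test mass. At width $R$, kinetic energy scales as $R^{-2}$ and self-gravity as $R^{-1}$. A sufficiently expanded packet therefore hardly moves while it acquires momentum from its own field.

Fix $B$, a small $f$ and a large $L$, and put $\lambda=(f^{-2}-1)/f$. The experiment has four steps.

1. Apply the lens of Lemma 2 and wait for time $f$.
2. Apply the lens $e^{i(\lambda-1/f)|x|^2/2}$ and wait for time $f$.
3. Apply the lens $e^{-i\lambda f^2|x|^2/2}$ and wait for time $L/(gf)$. Write the resulting state as $S_{1/f}u$.
4. Make a heterodyne (joint position and momentum) measurement, with outcome density

$$
Q(y,k)=(2\pi)^{-3}\Big\|\int\gamma(z-y)\,e^{-ik\cdot z}u(z)\,dz\Big\|_{\mathcal K}^2 . \tag{9}
$$

Here $\gamma>0$, and $\gamma^2$ is the centred Gaussian density with variance $1/L$ per axis. Without gravity, every step is a linear Gaussian operation, and the outcome law depends only on the average density matrix.

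**Lemma 4.** *Fix $B$, $L$ and $\Psi(0)\in\Sigma$. As $f\to0$, up to a constant phase,*

$$
u\longrightarrow e^{iL\phi[n^B]}\,v^B\quad\text{in }L^2 .
$$

The proof is in Appendix B.

**Theorem 4.** *Let*

1. *$\mu$ and $\nu$ be single-particle preparations whose members are localised;*
2. *$P_\mu$ and $P_\nu$ be their outcome laws in the experiment above.*

*Then, for almost every $B$,*

$$
\lim_{L\to\infty}\,\lim_{f\to0}\,d_{\rm TV}(P_\mu,P_\nu)=d_{\rm TV}(\mu,\nu).
$$

*No experiment exceeds this value.*

*Proof.* In any experiment, $P_\mu=\sum_\rho\mu(\rho)P_\rho$, and similarly for $\nu$. The triangle inequality gives the upper bound.

*Distinct states have different fields almost everywhere.* List the states occurring in either preparation. There are countably many pairs, so by Lemma 3 almost every $B$ makes all the densities $n_i=n_i^B$ distinct and analytic. Fix such a $B$ and put $\phi_i=\phi[n_i]$. For $i\ne j$,

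$$
\nabla^2(\phi_i-\phi_j)=-4\pi(n_i-n_j)\not\equiv0 .
$$

By elliptic regularity, $\phi_i-\phi_j$ is analytic and nonconstant. Hence

$$
\nabla\phi_i(y)\ne\nabla\phi_j(y)\quad\text{for almost every }y. \tag{10}
$$

*The measurement reads the field.* Convergence of states in $L^2$ implies convergence of outcome laws in total variation. By Lemma 4 and dominated convergence over the members, the limit $f\to0$ exists and is obtained by putting $u=e^{iL\phi_i}v_i^B$ in (9).

The outcome $y$ then has density $n_i*\gamma^2$, which tends to $n_i$ in $L^1$ as $L\to\infty$. Plancherel's theorem and the product rule give

$$
\begin{aligned}
\mathbb E\,\Big|\frac kL-\nabla\phi_i(y)\Big|^2
&=\frac1{L^2}\int\big\|\big(-i\nabla-L\nabla\phi_i(y)\big)\big[\gamma(\cdot-y)u\big]\big\|^2dy\\
&\le\frac3{L^2}\big(\|\nabla v_i^B\|^2+\|\nabla\gamma\|^2\big)
+3\iint|\nabla\phi_i(z)-\nabla\phi_i(y)|^2\gamma^2(z-y)\,n_i(z)\,dz\,dy .
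\end{aligned}
$$

Here $\|\nabla\gamma\|^2=3L/4$. The field $\nabla\phi_i$ is continuous, and it is bounded by Hardy's inequality. So the right side tends to zero as $L\to\infty$.

*The field identifies the state.* Given $\eta>0$, choose a finite set $J$ of at least two states with $\mu(J),\nu(J)\ge1-\eta$. (If only one state occurs, the theorem is trivial.) Guess the $j\in J$ that minimises $|k/L-\nabla\phi_j(y)|$.

Suppose the true state is $i\in J$, and put $r_i(y)=\min_{j\in J\setminus\{i\}}|\nabla\phi_i(y)-\nabla\phi_j(y)|$. For any $r>0$, a wrong guess requires either $r_i(y)\le2r$ or $|k/L-\nabla\phi_i(y)|\ge r$. The upper limit of the error probability as $L\to\infty$ is therefore at most $\int_{\{r_i\le2r\}}n_i$. By (10), this tends to zero with $r$. So for large $L$, every state in $J$ is identified with error at most $\eta$.

Finally, let $J_+=\{j\in J:\mu(j)>\nu(j)\}$, and let $A$ be the event that the guess lies in $J_+$. Then $P_\mu(A)\ge\mu(J_+)-\eta$ and $P_\nu(A)\le\nu(J_+)+2\eta$. Since $\mu(J_+)-\nu(J_+)\ge d_{\rm TV}(\mu,\nu)-\eta$, we obtain

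$$
P_\mu(A)-P_\nu(A)\ge d_{\rm TV}(\mu,\nu)-4\eta .
$$

As $\eta$ was arbitrary, the theorem follows. ∎

**Corollary 2.** *Let a nontrivial ensemble of pure single-particle states have a localised improper counterpart. A single run of the experiment above distinguishes the two with probability arbitrarily close to one.*

*Proof.* Each member is localised, because $p_i\rho_i\le\rho_*$. The members are pure and $\rho_*$ is not, so the total variation distance is one. ∎

Theorem 4 also separates any two different ensembles of localised pure states, and all the distinct mixtures of mixtures of localised states considered in [1]. It is a statement of principle: we make no claim that the required lenses or flight times are practical.

## III. Thermal states

Fedida and Kent stress that a Gibbs ensemble and a thermofield double gravitate differently, even with many matter species [1]. In the Newtonian regime we can quantify this.

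Prepare a particle in a harmonic trap at positive temperature, and release it. The proper Gibbs state is an ensemble of oscillator eigenstates, and the thermofield double is its improper counterpart. The eigenstates have different mass densities, so the quantity (5) has a positive value $W_1$, and Theorem 1 gives a violation without any lens. The Gibbs state is localised, so Corollary 2 also applies.

Now take $N$ independent species with the same mass, trap and temperature. Let $D_1$ be the self-energy of the mean density of one species. The mean fields add, and so do the variances of the independent fields. Thus

$$
D(\bar\varrho)=N^2D_1,\qquad W=NW_1 .
$$

By Eq. (4), the gravitational contributions to the coefficient of $t^2$ in $I(t)$ are

$$
-N^2D_1\quad\text{(improper)},\qquad-N^2D_1-NW_1\quad\text{(proper)} .
$$

Both $D_1$ and $W_1$ are proportional to $G$. At fixed $GN$, the difference between these coefficients is therefore a nonzero constant independent of $N$, although it is only a fraction $W_1/(ND_1)$ of the mean gravitational effect. We do not claim a corresponding result for Hawking radiation.

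## Appendix A: Existence and the virial identity

We prove Lemma 1. The method is standard; see [16] for this way of deriving the identities without regularisation.

Let $M=\sum_am_a$ and $\mathcal V=V+\sum_am_a\Phi(x_a)$. Hardy's inequality, $\||x_a-y|^{-1}\Psi\|\le2\|\nabla_a\Psi\|$, holds for vector-valued functions and every $y$. It gives

$$
\|\Phi\|_\infty\le2GM\|\Psi\|\|\nabla\Psi\|,\qquad\|\nabla\Phi\|_\infty\le4GM\|\nabla\Psi\|^2,
$$

together with the corresponding bounds on differences. Hence $\Psi\mapsto\mathcal V\Psi$ is Lipschitz on bounded subsets of $\Sigma$.

The group $e^{-iTt}$ is strongly continuous on $\Sigma$. Picard iteration gives a unique local solution, for which $e^{iTt}\Psi(t)$ is continuously differentiable in $\Sigma$. The $L^2$ norm is conserved because $\mathcal V$ is Hermitian.

Let $\mathcal A=\operatorname{Re}\sum_a\langle x_a\cdot p_a\rangle$. The forms $\langle T\rangle$, $\mathcal A$ and $I$ are bounded on $\Sigma$. Free evolution takes them to $\langle T\rangle$, $\mathcal A+2t\langle T\rangle$ and $I+2t\mathcal A+2t^2\langle T\rangle$. We may therefore differentiate them in the interaction picture, obtaining

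$$
\frac d{dt}\langle T\rangle=2\operatorname{Im}\langle T\Psi,\mathcal V\Psi\rangle,\qquad
\dot I=2\mathcal A,\qquad
\dot{\mathcal A}=2\langle T\rangle-\langle X\cdot\nabla\mathcal V\rangle .
$$

The first bracket is the pairing of $H^{-1}$ with $H^1$. Since the variation of $-D$ is $\int\Phi\,\delta\varrho$,

$$
\frac d{dt}\big(\langle V\rangle-D\big)=\langle\partial_tV\rangle-2\operatorname{Im}\langle T\Psi,\mathcal V\Psi\rangle .
$$

This proves Eq. (3). Symmetrising in $x$ and $y$ gives

$$
\int\varrho\;x\cdot\nabla\Phi\,dx=G\iint\varrho(x)\varrho(y)\frac{x\cdot(x-y)}{|x-y|^3}\,dx\,dy=D(\varrho),
$$

where Hardy's inequality ensures absolute convergence. This proves Eq. (4).

Finally, $0\le D\le GM^2\|\nabla\Psi\|$, and $E$ changes at a bounded rate. Thus $\|\nabla\Psi(t)\|\le C(1+\|\nabla\Psi(0)\|)$. The inequality $|\dot I|\le C\sqrt I\,\|\nabla\Psi\|$ then controls $\|X\Psi\|$. Lenses are bounded on $\Sigma$, so the solution extends through the whole experiment with the stated bound. ∎

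## Appendix B: Lenses in the presence of self-gravity

Define $h(\psi)=\sup_y\||x-y|^{-1}\psi\|$. Minkowski's inequality gives the first bound below. Hardy's inequality, applied to $e^{i\beta|x|^2/2\alpha}\psi$, gives the second:

$$
\|\phi[n]\psi\|\le\|n\|_1\,h(\psi),\qquad h(\psi)\le\frac2{|\alpha|}\|(\alpha p+\beta x)\psi\|\quad(\alpha\ne0). \tag{B1}
$$

Let $\Psi$ be a normalised solution of (7), and let $\Xi$ solve the same equation with $g=0$. The difference $\Psi-\Xi$ evolves under the Hermitian Hamiltonian of $\Psi$, with source $-g\phi[n]\Xi$. Therefore

$$
\|\Psi(t)-\Xi(t)\|\le\|\Psi(0)-\Xi(0)\|+g\int_0^th(\Xi(s))\,ds . \tag{B2}
$$

### 1. Proof of Lemma 2

Put $\psi=e^{ix\cdot Bx/2}\Psi(0)$ and $\Xi(0)=e^{-i|x|^2/2f}\psi$. The free propagator gives exactly

$$
\Xi(f)=i^{-3/2}e^{i|x|^2/2f}S_fv^B .
$$

The operators $p$ and $x-sp$ are constants of free motion. Hence

$$
\|(x-sp)\Xi(s)\|=\|x\psi\|,\qquad\big\|\big((1-s/f)p+x/f\big)\Xi(s)\big\|=\|\nabla\psi\| .
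$$

By (B1),

$$
h(\Xi(s))\le\min\left\{\frac{2\|\nabla\psi\|}{1-s/f},\ \frac{2\|x\psi\|}s\right\}.
$$

Use the first bound on $[0,f-f^2]$ and the second on $[f-f^2,f]$. This gives

$$
\int_0^fh(\Xi(s))\,ds\le2f\log(1/f)\,\|\nabla\psi\|+4f\|x\psi\| ,
$$

and (B2) completes the proof. ∎

### 2. Proof of Lemma 4

Write $v=v^B$ and omit constant phases. By Lemma 2, the state just after the second lens is $e^{i\lambda|x|^2/2}S_fv+o(1)$ in $L^2$. With $b=1+\lambda s$, the gravity-free evolution of the leading term is

$$
\Xi(s)=e^{i\lambda|x|^2/2b}\,S_{fb}\,e^{is\nabla^2/(2f^2b)}\,v .
$$

Thus $h(\Xi(s))\le2\|\nabla v\|/(fb)$, and

$$
\int_0^fh(\Xi(s))\,ds\le\frac{4\|\nabla v\|\log(1/f)}{f^{-2}-1}\longrightarrow0 .
$$

At $s=f$ we have $b=f^{-2}$, and the third lens removes the quadratic phase. By (B2), the state is then

$$
S_{1/f}\,e^{if\nabla^2/2}v+o(1)=S_{1/f}v+o(1).
$$

During the last flight, write $\Psi=S_{1/f}u(\tau)$, with $\tau=gft\in[0,L]$ and $\varepsilon=f/g$. Equation (7) becomes

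$$
i\partial_\tau u=-\tfrac\varepsilon2\nabla^2u-\phi[|u|^2]u,\qquad\|u(0)-v\|\to0 .
$$

This is a small-dispersion limit of the kind used in [17]. We need an estimate that requires no bound on $\nabla u$.

Put $\phi_0=\phi[|v|^2]$, $w(\tau)=e^{i\tau\phi_0}v$ and $w_\varepsilon(\tau)=e^{i\varepsilon\tau\nabla^2/2}w(\tau)$. Both $\phi_0$ and its gradient are bounded. So $\|\nabla w\|$ and $\|\nabla(\phi_0w)\|$ are at most some $K$ on $[0,L]$, independently of $f$. Moreover,

$$
i\partial_\tau w_\varepsilon=-\tfrac\varepsilon2\nabla^2w_\varepsilon-e^{i\varepsilon\tau\nabla^2/2}(\phi_0w).
$$

The difference $u-w_\varepsilon$ therefore evolves under the Hermitian Hamiltonian of $u$, with a source whose norm is at most

$$
\big\|\phi[|u|^2-|w|^2]\,w_\varepsilon\big\|+\|\phi_0(w_\varepsilon-w)\|+\big\|(1-e^{i\varepsilon\tau\nabla^2/2})\phi_0w\big\| .
$$

By (B1), the first term is at most $4K\|u-w\|$. The inequality $\|(e^{i\varepsilon\tau\nabla^2/2}-1)\psi\|\le\sqrt{\varepsilon\tau}\,\|\nabla\psi\|$ shows that the other two terms, and $\|w_\varepsilon-w\|$, are $O(\sqrt\varepsilon)$. Grönwall's inequality gives

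$$
\|u(L)-w(L)\|\le e^{4KL}\big(\|u(0)-v\|+O(\sqrt\varepsilon)\big),
$$

which tends to zero with $f$. ∎
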